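\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title[Families of Legendrian submanifolds in higher dimensions]
{Totally real boundaries of parallelizable manifolds\\
arise as families of Legendrian submanifolds\\ of the standard sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed connected manifold of dimension $m\ge5$ which bounds a
parallelizable manifold. We prove that $M$ embeds in the unit
$S^{2m-1}\subset\C^m$ as a non-singular family of Legendrian submanifolds
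exactly when its Euler characteristic ($m$ even) or its Kervaire
semi-characteristic ($m$ odd) vanishes. We also realize every cooriented
codimension one foliation of a compact connected manifold of dimension $\ge3$
with non-empty boundary, provided that the complexified tangent bundle is trivial.
\end{abstract}

\maketitle

\section{Introduction}

Any closed connected manifold with vanishing Euler characteristic carries a
smooth codimension one foliation (Thurston \cite{Th}). We ask which manifolds
carry one whose leaves are the solutions of a system of first-order partial
differential equations for a single unknown function.

In geometric terms the question is as follows. Let $\alpha$ be the standard
contact form on the unit sphere $S^{2m-1}\subset\C^m$. The complement of a point
is contactomorphic to the jet space $J^1(\R^{m-1},\R)$. An $m$-dimensional
submanifold $M\subset S^{2m-1}$ carries a \emph{Legendrian foliation} if
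$\lambda=\alpha|M$ is nowhere zero and $\lambda\wedge d\lambda=0$. The leaves of
$\ker\lambda$ are then Legendrian, and $M$ is totally real in $\C^m$. If the
foliation is defined by a closed $1$-form, a radial rescaling even makes $M$
Lagrangian, so that all the rigidity of Lagrangian embeddings applies. Mori
\cite{Mo} escaped this rigidity by realizing the Reeb foliation of $S^3$ in
$S^5$, and he proposed to extend his example to other manifolds and to higher
dimensions.

In this article we show that, for a large class of manifolds in every dimension
$m\ge5$, being totally real is the only obstruction. For $m=2k+1$ we write
$\chi_{1/2}(M)=\sum_{i\le k}\dim H_i(M;\Z/2)\bmod 2$ for the Kervaire
semi-characteristic. Everything is of class $C^\infty$.

\begin{theorem}\label{closed}
Let $M$ be a closed connected manifold of dimension $m\ge5$ which bounds a
compact parallelizable manifold. Then the following are equivalent.
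\begin{enumerate}
\item[(1)] $M$ embeds in $S^{2m-1}$ so that the image carries a Legendrian foliation.
\item[(2)] $M$ has a totally real embedding in $\C^m$.
\item[(3)] Either $m$ is even and $\chi(M)=0$, or $m$ is odd and $\chi_{1/2}(M)=0$.
\end{enumerate}
\end{theorem}

The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) follow quickly from known
results; the new one is (3)$\Rightarrow$(1). For $m\ne7$, condition (3) just
says that $M$ is parallelizable (\cite{BK}). When there is a boundary we can
treat all manifolds, and we can also prescribe the foliation.

\begin{theorem}\label{open}
Let $\F$ be a cooriented codimension one foliation of a compact connected
manifold $M$ of dimension $m\ge3$ with $\partial M\ne\emptyset$. No condition
is imposed on $\F$ along $\partial M$. Then $\F$ is the Legendrian foliation of
some embedding $M\to S^{2m-1}$ if and only if $TM\otimes\C$ is trivial.
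\end{theorem}

For example, every cooriented foliation of a closed connected orientable
$3$-manifold is realized in $S^5$ once a small ball is removed. The ball cannot
be dispensed with in general (see Remark~\ref{limits} in \S2).

\begin{corollary}\label{examples}
\begin{enumerate}
\item[(a)] Among the spheres $S^m$ with $m\ge2$, only $S^3$ has an embedding as in
Theorem~\ref{closed}(1).
\item[(b)] Every closed connected orientable submanifold $M^m\subset\R^{m+2}$
with $m\ge5$ which satisfies (3) has such an embedding. This includes
$S^p\times S^q$ for $p$ odd, $q\ge1$ and $p+q\ge5$.
\item[(c)] If $m\ge5$ and $m+2$ is not a power of $2$, every closed connected stably
parallelizable $m$-manifold satisfying (3) is homeomorphic to a manifold which
has such an embedding.
\end{enumerate}
\end{corollary}

Thus simply connected manifolds such as $S^2\times S^3$ and $S^3\times S^3$,
which are never Lagrangian in $\C^m$ (Gromov \cite{Gr}), are families of
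Legendrian submanifolds. All our embeddings can be shrunk into a Darboux ball,
so they exist in every contact manifold of dimension $2m-1$.

A foliation $\ker\lambda$ of $M$ is always Legendrian in the unit cotangent
bundle, where $M$ sits as the graph of $\lambda$. For closed $M$ this graph is
homologically essential, which prevents us from passing to the sphere by
Weinstein handles. We therefore fold $M$ onto a branched manifold $K$, the union
of two copies of $S^1\times D^{m-1}$, so that it covers each part of $K$ twice.
We foliate $K$ by a form $\lambda$, and put the two sheets of $M$ on the graphs
of $\lambda$ and $-\lambda$. Then $M$ is null-homologous in the boundary of a
subcritical Weinstein domain, and flexible handles attached away from $M$ turn
that boundary into the standard sphere.

\section{Proofs and remarks}

Put $n=m-1$. Besides the surgery theory of \cite{KM} and \cite{Sm}, we use the
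following four results.

\begin{enumerate}
\item[(T)] (Thurston \cite[Theorem 2]{Th}; see also \cite{Me}.) Let $E$ be a
compact connected manifold each of whose boundary components has non-zero
first real cohomology. Then every cooriented hyperplane field tangent to
$\partial E$ is homotopic, relative to $\partial E$, to a foliation.
\item[(G)] (Gromov; see \cite[Chapter 7]{CE}.) Let $(V^{2n+1},\xi)$ be a contact
manifold and $j\le n$. A map $S^j\to V$ covered by a complex monomorphism
$TS^j\otimes\C\to\xi$ can be $C^0$-approximated by isotropic immersions in the
same formal class. Generically these are embeddings.
\item[(F)] (Murphy \cite{Mu}, Cieliebak--Eliashberg \cite[Theorem 14.3]{CE}.)
For $n\ge2$, a Legendrian link in $V^{2n+1}$ becomes loose after stabilizing
each component in a small Darboux ball. A subcritical Weinstein domain with
critical handles attached along a loose link is flexible. The boundary of a
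flexible domain diffeomorphic to $D^{2n+2}$ is contactomorphic to the standard
$S^{2n+1}$.
\item[(A)] (Audin \cite{Au}.) Let $M$ be closed, connected and stably
parallelizable, of odd dimension $m\ge5$. Then the number of double points of a
generic totally real immersion $M\to\C^m$ is $\chi_{1/2}(M)$ modulo $2$.
\end{enumerate}

\subsection*{Passing to the standard sphere}

\begin{lemma}\label{cancel}
Let $X^{2n+2}$ be a connected subcritical Weinstein domain whose tangent bundle
is trivial as a complex bundle. Let $M^{n+1}\subset\partial X$ be a compact
connected submanifold. Suppose that either
\begin{enumerate}
\item[(a)] $n\ge2$ and $\partial M\ne\emptyset$, or
\item[(b)] $n\ge3$, $M$ is closed and oriented, and $[M]=0$ in $H_{n+1}(\partial X;\Z)$.
\end{enumerate}
Then a neighbourhood of $M$ in $\partial X$ has a contact embedding in the
standard $S^{2n+1}$.
\end{lemma}

\begin{proof}
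For $j=1,\dots,n$ in turn we kill $\pi_j(X)$ by Weinstein $(j+1)$-handles
attached away from $M$. For $j<n$ we do this so that the hypotheses persist.
Suppose then that $X$ is $(j-1)$-connected, and put $V=\partial X$. Since $X$ is
subcritical, $\pi_i(V)\to\pi_i(X)$ is an isomorphism for $i\le n$. Choose
finitely many maps $S^j\to V$ which generate $\pi_j(X)$. For $j=n$ the group
$\pi_n(X)=H_n(X)$ is free, because $X$ has the homotopy type of an
$n$-complex, and we choose a basis.

First we move these spheres off $M$. For $j<n$ general position suffices. For
$j=n$ in case (a), they meet $M$ in finitely many points, which we push out
through $\partial M$ along arcs in $M$. For $j=n$ in case (b), both $V$ and
$V\setminus M$ are simply connected, and the pair $(V,V\setminus M)$ is
$(n-1)$-connected. By the Hurewicz and Thom isomorphisms, the intersection
number with $M$ identifies $\pi_n(V,V\setminus M)$ with $\Z$. This number
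vanishes on $\pi_n(V)$ since $[M]=0$. So again the spheres are homotopic into
$V\setminus M$.

In case (b) with $j=n-1$ we make one more adjustment. Let $c$ be an integral
chain in $V$ bounded by $M$. A meridian $(n-1)$-sphere of $M$ is null-homotopic
in $V$ and has intersection number $\pm1$ with $c$. By adding meridians we
arrange that each of our spheres has intersection number zero with $c$.

Next we make the spheres isotropic. We have $TX|V=\xi\oplus\C$, and the
inclusion $U(n)\subset U(n+1)$ induces isomorphisms on $\pi_i$ for $i\le n$.
Hence over each sphere there is a complex isomorphism
$(TS^j\otimes\C)\oplus\C^{n-j}\to\xi$ whose stabilization is homotopic to a
fixed trivialization of $TX$. Here $(TS^j\oplus\R)\otimes\C$ is trivialized by
$S^j=\partial D^{j+1}$. By (G) the spheres can be taken to be disjoint isotropic
spheres in $V\setminus M$. They come with normal framings for which the
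trivialization of $TX$ extends over the handles.

If $j<n$, attaching these handles yields a $j$-connected subcritical domain with
trivial tangent bundle. To see that (b) persists, let $S$ be the union of the
attaching spheres. The group $H_{n+2}(V,V\setminus S)\cong H^{n-1}(S)$ is zero
for $j<n-1$, and for $j=n-1$ the class of $c$ in it is zero by our adjustment.
So $M$ bounds in $V\setminus S$, and hence in the new boundary.

If $j=n$, we make the link loose by stabilizations away from $M$ before
attaching the handles. The resulting domain is flexible and contractible, and
its boundary is simply connected. It is therefore a ball (\cite{Sm}), and its
boundary is the standard sphere by (F). A neighbourhood of $M$ has been left
untouched throughout.
\end{proof}

We recall the usual Weinstein structures on cotangent bundles (see
\cite[\S2]{EGL} and \cite[Chapter 11]{CE}). Let $N$ be a compact manifold and
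$Y$ a vector field on it. The Liouville field of $p\,dq-d(p(Y))$ is the sum of
$p\,\partial_p$ and the cotangent lift of $Y$. Take $Y$ to be small, to vanish
outside a collar, and to point outwards along $\partial N$. Then a disc bundle
in $T^*N$ with rounded corners is a Liouville domain $X(N)$, whose Liouville
form is the canonical one away from the collar. If instead $Y$ points inwards
along a union $\partial_-N$ of boundary components, we get a generalized handle,
which can be attached to a Liouville domain along a Legendrian copy of
$\partial_-N$. Perturbing $Y$ to a gradient-like field of a Morse function
turns either structure into a Weinstein one, with one handle of the same index
for each critical point. This does not change the contact boundary, by Gray
stability. If $N$ is connected and $\partial N\ne\partial_-N$, we can choose a
function without local maxima, and then all the handles are subcritical.

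\begin{proof}[Proof of Theorem~\ref{open}]
Suppose that $M\subset S^{2m-1}$ carries a Legendrian foliation $\F$. A complex
line in $TM$ would lie in the maximal complex subbundle $\ker\alpha$ of
$TS^{2m-1}$, and hence in $T\F$. This is impossible because $T\F$ is Lagrangian
in $\ker\alpha$. So $M$ is totally real, and $TM\otimes\C\cong T\C^m|M$ is trivial.

Conversely, let $\F=\ker\lambda$, and let $N$ be $M$ with an external collar.
Then $X(N)$ is subcritical, and its tangent bundle is trivial if $TM\otimes\C$
is. The graph of a suitable positive multiple of $\lambda$ is a copy of $M$ in
$\partial X(N)$, on which the Liouville form restricts to that multiple of
$\lambda$. Now apply Lemma~\ref{cancel}(a).
\end{proof}

\subsection*{Folding a closed manifold}

We write $DB$ for the double of a manifold $B$, and regard $B$ as one half of $DB$.

\begin{lemma}\label{fold}
Let $M$ be as in Theorem~\ref{closed}, and assume (3). Then there are two copies
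$B_1,B_2$ of $S^1\times D^n$ and a compact connected $m$-manifold $C$, embedded
in the interior of each of them, such that
\begin{enumerate}
\item[(i)] $\Sigma=\partial C$ is connected, $H^1(\Sigma;\R)\ne0$, and $\chi(C)=0$,
\item[(ii)] the bundle $TK$ over $K=B_1\cup_CB_2$, obtained by gluing $TB_1$ and
$TB_2$ along $C$, is trivial, and
\item[(iii)] $M$ is diffeomorphic to
$(DB_1\setminus\Int C)\cup_\Sigma(DB_2\setminus\Int C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first construct a stably parallelizable $W$ with $\partial W=M$ and
$\chi(W)=0$ which is the union of two balls. Give $M$ the stable framing of a
parallelizable manifold that it bounds, and fix a handle decomposition of $M$
with one $0$-handle. Put $k=\lfloor m/2\rfloor$ and $l=m-k-1$. Thus $l=k$ for
odd $m$, and $l=k-1$ for even $m$.

We build $W$ from $M\times[0,1]$ by attaching handles on the side $M\times1$.
At each stage we have a stably framed cobordism from $M$ to a closed manifold
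$N$, a splitting $M=H\cup H'$ along a hypersurface $\Sigma$, and a ball $D$ in
the cobordism. We require that $D\cap M=H$, and that the closure of the
complement of $D$ be a collar $H'\times[0,1]$. With $C=D\cap N$ we then have
$$
N\cong C\cup_\Sigma H'\qquad\textrm{and}\qquad H\cup_\Sigma C\cong\partial D\cong S^m .
$$
If $H$ has handles of index at most $j\le m-2$ only, it follows that $C$ is
$(m-j-2)$-connected and $\Sigma$ is connected. Initially $H$ is the $0$-handle
and $D=H\times[0,1]$.

Call an embedded sphere $S^j\subset N$ \emph{split} if it is transverse to
$\Sigma$ and meets each of $H'$ and $C$ in one disc. A handle attached along a
split sphere can be absorbed into $D$ as follows. Let $h$ be a tubular
neighbourhood of the disc $S^j\cap H'$ in $H'$. The union of the handle and
$h\times[0,1]$ is a ball which meets $D$ in an $m$-ball, so that adding it to
$D$ gives a ball again. In this process the $j$-handle $h$ passes from $H'$ to $H$.

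\emph{Step 1.} We transfer to $H$ the handles of $M$ of index $j=1,\dots,l$, in
this order. Since $2j<m$, the manifold $C$ is $(j-1)$-connected at that moment,
and the boundary of the core of the handle bounds an embedded disc in $C$. The
two discs form a split sphere. As its dimension is below the middle, it has a
normal framing for which the surgery is framed (\cite[\S\S5--6]{KM}). We attach
the corresponding handle and absorb it.

After this step $C$ is $(k-1)$-connected. The manifold $H'$ is built on
$\Sigma$ by handles of index at least $k$, and it is a regular neighbourhood of
a spine of dimension at most $k$. In particular $N$ is $(k-1)$-connected.

\emph{Step 2.} The framed manifold $N$ is framed cobordant to $M$, so it bounds
a stably framed $U^{m+1}$. By framed surgery we make $U$ $l$-connected. By
duality, $H_i(U,N)$ vanishes unless $i=k,\,k+1,\,m+1$. It is free for $i=k+1$,
and it vanishes for $i=k$ if $m$ is odd. Both $U$ and $N$ are simply connected,
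and $\dim U\ge6$. By Smale's theorem \cite{Sm}, $U$ is built on $N$ from
$k$-handles (none if $m$ is odd), then $(k+1)$-handles, and finally one ball.
We shall isotope the attaching spheres of the handles to be split, and absorb them.

Disjoint spheres of dimension less than $m-k$ can be pushed off the spine of
$H'$, and so into $C$. A finger move across $\Sigma$ then makes each of them
split. This deals with all the handles if $m$ is odd, and with the $k$-handles
if $m$ is even. In the latter case, absorbing the $k$-handles removes trivial
$(k-1)$-discs from $H'$. Hence $H'$ still has a spine of dimension at most $k$,
and $C$ is still simply connected.

There remain disjoint $k$-spheres in $N^{2k}$, where $k\ge3$. Make them
transverse to the spine of $H'$, shrink $H'$ towards the spine, and use a finger
move if necessary. Then each sphere $S$ meets $H'$ in a non-empty finite union
of disjoint discs. If there are several discs, join two of them by an arc $a$ in
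the connected manifold $S\cap C$. Since $C$ is simply connected and $\Sigma$ is
connected, $a$ and an arc in $\Sigma$ bound a $2$-disc $\Delta\subset C$. As
$2+k<2k$, we may assume that $\Delta$ is embedded and meets the spheres only
along $a$. Isotoping $\Sigma$ across $\Delta$ joins the two discs by a band.
After finitely many such moves every sphere is split.

\emph{Step 3.} Now $N$ is a sphere. Cap it with the last ball to get $W$. The
union $D'$ of this ball and $H'\times[0,1]$ is a ball. So $W=D\cup D'$, and we
may identify $D\cap D'$ with $C$.

If $m$ is even, $\chi(W)=\chi(M)/2=0$. Let $m$ be odd. The mod $2$ intersection
form of $W$ is alternating, since $W$ is stably parallelizable. Its rank is
congruent to $\chi(W)+\chi_{1/2}(M)$ by \cite[Lemma 5.6]{KM}. Hence $\chi(W)$ is
even. A connected sum with $S^p\times S^{m+1-p}$ changes $\chi(W)$ by $+2$ for
$p=2$, and by $-2$ for $p=3$. Such a sum amounts to attaching, before the last
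ball, two handles along a Hopf link $S^{p-1}\sqcup S^{m-p}$ in a small ball in
$C$. We split these spheres by finger moves and absorb the handles. The new
handles of $H$ have index at most $m-2$, so $C$ and $\Sigma$ stay connected. In
this way we achieve $\chi(W)=0$.

\emph{Step 4.} Take a small boundary-parallel arc in $H'=M\cap D'$ with ends on
$\Sigma$, and move a half-tubular neighbourhood of it from $D'$ to $D$. This
does not change the diffeomorphism type of $D'$. It turns $D$ into
$S^1\times D^m$, whose intersection with $M$ contains a circle running once over
the new handle. Repeat this with the two pieces interchanged, away from that
circle. We obtain $W=W_1\cup W_2$ with $W_i\cong S^1\times D^m$, and we now
write $C$ for $W_1\cap W_2$. Then $\chi(C)=\chi(W_1)+\chi(W_2)-\chi(W)=0$. Each of the
two moves adds a $1$-handle to $C$ and a connected summand $S^1\times S^{m-2}$ to
$\Sigma$. This proves (i).

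The complement of $C$ in $\partial W_i\cong S^1\times S^n$ contains a circle
which generates the fundamental group, and which is therefore isotopic to
$S^1\times\{*\}$. Let $B_i\supset C$ be the complement of a thin open tube
around it. Then $B_i\cong S^1\times D^n$ and $\partial W_i\cong DB_i$, which gives (iii).

Finally $TK\oplus\R\cong TW|K$ is trivial. The manifold $B_2\setminus\Int C$ is
connected and has a boundary component other than $\Sigma$, so it is built on
$\Sigma$ by handles of index at most $n$. Thus $K$ has the homotopy type of an
$n$-complex. Over such a complex a stably trivial bundle of rank $n+1$ is
trivial. This proves (ii).
\end{proof}

\subsection*{The two sheets}

\begin{lemma}\label{sheets}
Let $n\ge3$, and let $B_1,B_2,C$ and $M$ be as in the conclusion of
Lemma~\ref{fold}. Then $M$ embeds in the boundary of a subcritical Weinstein
domain $X^{2n+2}$ with trivial tangent bundle, so that $[M]=0$ in
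$H_{n+1}(\partial X;\Z)$ and the image carries a Legendrian foliation.
\end{lemma}

\begin{proof}
Put $E_i=B_i\setminus\Int C$, and call the connected manifolds $C,E_1,E_2$ the
\emph{sectors} of $K$. Near $\Sigma$ the space $K$ is the product of $\Sigma$ and
a tripod, with one leg in each sector.

\emph{The foliation of $K$.} Trivialize $TK$, and let $v$ be a constant unit
vector field. In this trivialization the outward normals of $C$ along $\Sigma$
and of $B_i$ along $\partial B_i$ have degrees $\chi(C)=0$ and $\chi(B_i)=0$.
These boundaries are connected. Hence, by Hopf's theorem, we can homotope $v$
over $K$ so that it agrees with the three normal fields. Apply (T) to $v^\perp$
on each sector. We get a foliation $\F$ of the sectors which has $\Sigma$ and
$\partial B_i$ as leaves. The bundle $T\F$ over $K$ is trivial, since it is
homotopic to the orthogonal complement of a constant field.

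We may assume that $\F$ is a product on a collar of each boundary leaf. Indeed,
on a collar with coordinate $s\ge0$ we have $\F=\ker(ds+s\gamma_s)$, where
$\gamma_s$ is a smooth family of $1$-forms on the leaf. Reparametrize the collar
by a function equal to $\varphi(s)=\exp(-e^{1/s})$ for small $s$. The pull-back
of $\F$ is defined by $ds+s^2e^{-1/s}\gamma_{\varphi(s)}$, which extends smoothly
by $ds$ to an external collar.

On each sector choose a defining form $\lambda$ of $\F$, equal to $\pm ds$ on
the collars. Since $T\F$ is trivial over $K$, we can also choose $1$-forms $\mu$
on the sectors which are nowhere proportional to $\lambda$ and which, on the
collars, are pulled back from the boundary leaves. We can take the same form on
$\Sigma$ for all three of its collars.

\emph{The domain $X$.} We use two Liouville surfaces. The first is the
half-strip $P_1=\{s\le1,\,|\sigma|\le1\}$ with rounded corners and with the form
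$$
\sigma\,ds-d(h_1(s)\sigma),\qquad\textrm{where }h_1=0\textrm{ for }s\le0,\quad
h_1>0\textrm{ for }s>0,\quad h_1'<1 .
$$
The second, $P_3$, is obtained from the strip $\{|\sigma|\le1\}$ with the form
$\sigma\,ds$ by attaching a thin half-strip $\{r\ge0,\,|\rho|\le\varepsilon\}$
with the form
$$
\rho\,dr-d(h_3(r)\rho),\qquad\textrm{where }h_3=1\textrm{ near }r=0,\quad
h_3=0\textrm{ for }r\ge1,\quad h_3'\le0 .
$$
The gluing map is $(r,\rho)=(\log\sigma,-\sigma s)$, under which
$\rho\,dr-d\rho=\sigma\,ds$. We round the corners here too. The surface $P_j$
has $j$ legs, along each of which it is a disc cotangent bundle of an interval
with the canonical form. It has $j$ boundary arcs, which are transverse to the
Liouville field $Z$. Choose $g\colon P_j\to[0,1]$ such that $g^{-1}(1)$ is the
union of these arcs, $dg(Z)\ge0$ everywhere, and $dg(Z)>0$ on the arcs. A
suitable function of the time needed to flow to the boundary will do, and along
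the legs it depends only on the fibre coordinate.

Truncate the legs and consider the domains
$$
\{|p|^2+g\le1\}\subset T^*\Sigma\times P_3\qquad\textrm{and}\qquad
\{|p|^2+g\le1\}\subset T^*(\partial B_i)\times P_1 .
$$
Identify the legs $s\ll0$, $s\gg0$ and $r\gg0$ of $P_3$ with the collar
directions of $\Sigma$ in $C$, $E_1$ and $E_2$ respectively. Identify the leg of
$P_1$ with the collar direction of $\partial B_i$. Over the collars the above
domains are fibrewise star-shaped disc bundles in the cotangent bundles of the
sectors. Extend them as such over the rest of the sectors, and let $X$ be the
union. The Liouville forms match, and the Liouville field is transverse to
$\partial X$.

By construction, $X$ is obtained from $X(B_1)$ by attaching the generalized
handle $T^*E_2$, with $\partial_-E_2=\Sigma$, along a Legendrian conormal lift of
$\Sigma$. Since $\partial B_1$ and $\partial B_2$ are non-empty, $X$ is
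subcritical after the perturbation recalled above. It retracts to $K$, and
$TX|K\cong TK\otimes\C$ is trivial.

\emph{The submanifold.} Define $M'\subset\partial X$ as follows. Over the
sectors it consists of the two points of $\partial X$ on each line $\R\lambda$.
In the two kinds of models it is given by $p=0$, so that it is
$\Sigma\times\partial P_3$ or $\partial B_i\times\partial P_1$, where
$\partial P_j$ denotes the boundary arcs. The definitions agree over the collars,
because there $\lambda=\pm ds$. Over a sector, the Liouville form restricts on
each sheet to a non-zero multiple of $\lambda$. In a model it restricts to a
nowhere zero form pulled back from an arc. Hence $M'$ carries a Legendrian
foliation.

The manifold $M'$ is made of two copies of each sector. The arc $\partial P_1$
joins the two copies of $E_i$ along $\partial B_i$. One arc of $P_3$ joins a
copy of $C$ to a copy of $E_1$, so these pieces together with the other copy of
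$E_1$ form $DB_1\setminus\Int C$. A second arc joins the other copy of $C$ to a
copy of $E_2$, and we get $DB_2\setminus\Int C$ in the same way. The third arc
joins these two manifolds along $\Sigma$. Thus $M'\cong M$ by (iii).

It remains to find a null-homology. Let $R\subset\partial X$ consist of the
covectors $a\lambda+b\mu$ with $b\ge0$ over the sectors, and of the points with
$p=b\mu$ and $b\ge0$ in the models. This is a compact manifold with boundary
$M'$. Its pieces are the products of the sectors with an interval, together
with $\Sigma\times P_3$ and $\partial B_i\times P_1$. They are orientable, and
they are glued along connected faces in the pattern of a tree. So $R$ is
orientable and $[M']=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{closed}]
We saw in the proof of Theorem~\ref{open} that (1) implies (2). Assume (2). The
normal bundle of $M$ in $\C^m$ is isomorphic to $TM$. Its Euler number is zero,
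as for any closed oriented submanifold of Euclidean space, so $\chi(M)=0$. For
odd $m$, (A) gives $\chi_{1/2}(M)=0$. Thus (2) implies (3). Finally (3) implies
(1) by Lemmas~\ref{fold}, \ref{sheets} and~\ref{cancel}(b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{examples}]
(a) The sphere $S^3$ is Mori's example \cite{Mo}. The even-dimensional spheres have no
codimension one foliation. The odd-dimensional ones have $\chi_{1/2}=1$, so
Theorem~\ref{closed} excludes them for $m\ge5$.

(b) Such a submanifold bounds a Seifert manifold, which is parallelizable. The
product $S^p\times S^q$ is a hypersurface of Euclidean space, and it satisfies
(3) when $p$ is odd.

(c) In these dimensions the Kervaire invariant vanishes (Browder \cite{Br}).
Hence $M$ is framed cobordant to a homotopy sphere $S$ (\cite{KM}). The
connected sum $M\#(-S)$ is homeomorphic to $M$, satisfies (3), and bounds a
parallelizable manifold.
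\end{proof}

\begin{remark}
The local theory of Legendrian foliations, including their realization in some
contact manifold and the uniqueness of the contact germ, can be found in
Niederkr\"uger \cite{Ni} and Huang \cite{Hu}. The use of flexible handles in
Lemma~\ref{cancel} follows the idea of Eliashberg, Ganatra and Lazarev
\cite{EGL}, who realized manifolds with boundary as Lagrangian submanifolds of
the ball. Theorem~\ref{open} is a contact counterpart of their result, in which
a prescribed foliation is carried along. The space $K$ is a branched spine of
$W$, analogous to those of Benedetti and Petronio \cite{BP} in dimension three,
and the model $T^*\Sigma\times P_3$ is the simplest of Nadler's arboreal
singularities \cite{Na}. The negative part of Corollary~\ref{examples}(a)
comes from the classical obstruction to totally real embeddings of spheres. It
shows that Lawson's foliation of $S^5$ has no realization of Mori's kind.
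\end{remark}

\begin{remark}\label{limits}
Theorem~\ref{open} is false for closed manifolds, even when $T\F$ is trivial.
Consider the fibration of an orientable $T^2$-bundle over $S^1$ with hyperbolic
monodromy. It is defined by a closed $1$-form, so a realization in $S^5$ would
make the total space Lagrangian in $\C^3$. But a closed orientable prime
Lagrangian submanifold of $\C^3$ is the product of a circle and a surface
(Fukaya; see Irie \cite{Ir}).

We have not decided which individual foliations of closed manifolds are
realized. In particular, Mori's question for the spinnable foliation of a given
open book is not settled here, nor do we construct deformations from contact
submanifolds. Theorem~\ref{closed} also leaves aside dimension four and the
manifolds that bound no parallelizable manifold. The second restriction comes
from the method, since a manifold folded as in Lemma~\ref{sheets} is always a
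boundary.
\end{remark}

\end{document}
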